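\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\mraf}{\mathrm{MRAF}}

\title{Fixed-parameter tractability and inapproximability\\ of relaxed agreement forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relaxed agreement forest of two binary phylogenetic trees is a partition of their $n$ taxa into blocks on each of which the trees coincide. The Maximum Relaxed Agreement Forest problem (MRAF) asks for such a partition with as few blocks as possible. It is known to be NP-hard and to have an $O(\log n)$-approximation. However, a polynomial-time algorithm for a fixed number $k$ of blocks was known only when one of the trees is a caterpillar, and it was open whether a constant approximation factor is possible. We show that MRAF is fixed-parameter tractable on all binary trees, with running time $f(k)n^2$ in the unrooted case and $f(k)n$ in the rooted case, and that for each $k$ there are only finitely many minimal obstructions. We also show that MRAF has no constant-factor approximation unless $\mathrm{NP}=\mathrm{RP}$. For some constant $\gamma>0$ it has no $(\log n)^\gamma$-approximation, unless NP has randomized quasi-polynomial-time algorithms.
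\end{abstract}

\section{Introduction}

\emph{Background.} A phylogenetic tree describes the evolutionary history of a set $X$ of taxa, which label its leaves. Different genes often support different trees, and one would like to measure the disagreement. A standard approach is to cut both trees into the same pieces. An \emph{agreement forest} of two binary trees is a partition of $X$ into blocks such that (a) the trees coincide on each block and (b) in each tree, different blocks span disjoint subtrees. The smallest possible number of blocks characterises the TBR distance of unrooted trees~\cite{AS} and the rSPR distance of rooted trees~\cite{BS}. Computing this number is NP-hard, but the problem is fixed-parameter tractable (FPT) and has constant-factor approximations; see e.g.~\cite{AS,BS,Olver}.

\emph{Relaxed agreement forests.} Ard\'evol Mart\'inez et al.~\cite{RAF} proposed to drop condition~(b), so that the trees are explained as a union of interleaved common histories. The resulting problem is called \emph{Maximum Relaxed Agreement Forest} (MRAF). They proved that it is NP-hard and gave an $O(\log n)$-approximation, where $n=|X|$. They also gave a polynomial-time algorithm for each fixed number $k$ of blocks, provided that one tree is a caterpillar. This left open the complexity on general trees, even for $k=2$, and the question whether the logarithmic factor can be avoided.

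As shown in~\cite{RAF}, MRAF can encode the partition of a permutation into $k$ monotone subsequences. That classical problem is well understood. It is FPT~\cite{Heggernes}, it has finitely many minimal obstructions for each $k$~\cite{KSW}, and it has a $1.71$-approximation~\cite{FKN}. We show that the first two properties extend to MRAF, while constant-factor approximability does not.

\emph{Exact algorithms.} Our algorithm is a dynamic programme in the style of the one for maximum agreement subtrees~\cite{SW}, run for all blocks at once. For unrooted trees we combine it with iterative compression~\cite{RSV}, which was also used in~\cite{Heggernes}. The main result is structural: the number of undominated states of the dynamic programme is bounded by a function of $k$. To prove this, we compare an arbitrary solution with a fixed one along a path of the first tree. Apart from a bounded number of exceptions, both solutions consist of chains of one partial order, and Dilworth's theorem allows us to reroute these chains.

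\emph{Approximation.} For the lower bound we reduce from vertex cover in hypergraphs, losing only an absolute constant factor. The taxa are points of a high-dimensional grid, and the two trees read the coordinates in opposite orders. Digit reversal is familiar from van der Corput sets, and a related structure underlies the $\varepsilon$-net lower bounds of Pach and Tardos~\cite{PT}. We choose the side lengths so that a block consists of a limited number of axis-parallel lines and a few further points. The lines are then labelled at random with vertices of the hypergraph. The way we recover a vertex cover from a set of lines is in the spirit of the dense model theorem~\cite{GT,RTTV}, although we give a direct proof.

\section{Preliminaries and statement of results}\label{sec:prelim}

An \emph{unrooted tree} on $X$ has its leaves bijectively labelled by $X$, and all its other vertices have degree three. In a \emph{rooted tree} on $X$, every non-leaf vertex has two children. For $S\subseteq X$, the restriction $T|S$ is obtained from the smallest subtree of $T$ connecting $S$ by suppressing the non-root vertices of degree two. We call $S$ an \emph{agreement set} of $T_1$ and $T_2$ if $T_1|S=T_2|S$ as leaf-labelled trees. The empty set is an agreement set, and so is every subset of an agreement set. A \emph{relaxed agreement forest} is a partition of $X$ into agreement sets, called \emph{blocks}.

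\noindent{\bf Problem:} {\sc Maximum Relaxed Agreement Forest} (MRAF)\\
{\bf Instance:} Two trees $T_1$ and $T_2$ on $X$, both unrooted or both rooted.\\
{\bf Solution:} A relaxed agreement forest of $T_1$ and $T_2$.\\
{\bf Objective:} Minimize the number of blocks.

We write $\mraf(T_1,T_2)$ for the optimum. The problem of~\cite{RAF} is the unrooted version. Section~\ref{sec:fpt} proves the following two theorems.

\begin{theorem}\label{thm:fpt}
There is a computable function $f$ such that one can find a relaxed agreement forest with at most $k$ blocks, or decide that none exists, in time $f(k)n^2$ for unrooted trees and in time $f(k)n$ for rooted trees.
\end{theorem}

\begin{theorem}\label{thm:obs}
There is a computable function $f'$ such that, for rooted as well as unrooted trees, $\mraf(T_1,T_2)>k$ implies $\mraf(T_1|Y,T_2|Y)>k$ for some $Y\subseteq X$ with $|Y|\le f'(k)$.
\end{theorem}

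Section~\ref{sec:hard} shows that the $O(\log n)$-approximation is best possible up to the exponent of the logarithm.

\begin{theorem}\label{thm:hard}
The following hold for rooted as well as unrooted trees.
\begin{enumerate}
\item MRAF has no polynomial-time constant-factor approximation unless $\mathrm{NP}=\mathrm{RP}$.
\item There is a constant $\gamma>0$ such that MRAF has no polynomial-time $(\log n)^\gamma$-approximation unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{(\log n)^{O(1)}})$.
\end{enumerate}
\end{theorem}

Besides the Chernoff and Hoeffding bounds, we use three classical facts. A finite poset without an antichain of size $l+1$ is a union of $l$ chains (Dilworth~\cite{Dil}). Every sufficiently long sequence in a linear order has a weakly monotone subsequence of prescribed length (Erd\H{o}s and Szekeres~\cite{ES}). Finally, every sufficiently long list of sets of size at most $b$ contains a \emph{sunflower} of prescribed size (Erd\H{o}s and Rado~\cite{ER}). This is a sublist whose pairwise intersections all equal the same set, called its \emph{kernel}.

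\section{An FPT algorithm for MRAF}\label{sec:fpt}

We first study a version of the problem in which each block has a prescribed root position in $T_2$. Theorems~\ref{thm:fpt} and~\ref{thm:obs} are derived from it in Section~\ref{sec:alg}.

\subsection{Colourings and signatures}

Let $T_1$ be rooted. Let $T_2$ be unrooted and have, besides the taxa, one or more extra leaves called \emph{roots}. A rooted input tree $T_2$ is modelled by attaching one such leaf to its root.

A \emph{branch} of $T_1$ is a vertex together with all its descendants. A \emph{branch} of $T_2$ is a component of $T_2-e$, for an edge $e$, rooted at its endpoint of $e$. If one branch is contained in another, then it is a rooted subtree of the other. A set $S$ of taxa \emph{agrees in} a branch $H\supseteq S$ of $T_2$ if $T_1|S=H|S$. It \emph{agrees at} a root $r$ if it agrees in some, and hence every, branch that contains $S$ and avoids $r$.

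Suppose that $S$ agrees at $r$. The \emph{clusters} of $S$ are its nonempty intersections with branches of $T_1$. Equivalently, they are its nonempty intersections with branches of $T_2$ that avoid $r$. Two clusters are nested or disjoint. The \emph{top} of $S$ is the pair $(U,H)$, where $U$ is the smallest branch of $T_1$ containing $S$ and $H$ is the smallest branch of $T_2$ containing $S$ and avoiding $r$. The empty set has top $(\emptyset,\emptyset)$. Tops are ordered by inclusion in both entries.

\begin{observation}\label{obs:replace}
Let $S$ agree at $r$ and let $A$ be a cluster of $S$ with top $(U,H)$. If $A'\subseteq U\cap H$ agrees at $r$, then so does $(S\setminus A)\cup A'$, and its top is at most the top of $S$.
\end{observation}

Indeed, $U$ and $H$ contain no taxon of $S\setminus A$, so the same substitution takes place in both restricted trees.

Fix $K$ \emph{colours} and assign a root to each, using every root at least once. A \emph{colouring} of $Y\subseteq X$ is a partition of $Y$ into $K$ possibly empty classes, one per colour, each of which agrees at the root of its colour. Its \emph{signature} is the list of the $K$ tops, and signatures are compared entrywise. A colouring is \emph{minimal} if no colouring of $Y$ has a strictly smaller signature. Let $N(Y)$ be the number of minimal signatures and let $W(Y)$ be the set of nonempty tops that occur in them.

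We call a quantity \emph{bounded} if it is at most a computable function of $K$. When a statement assumes that some quantities are bounded, the bound in its conclusion is computable from $K$ and the assumed bounds. We will only nest such statements to a bounded depth. Note that $N(Y)$ is bounded if and only if $|W(Y)|$ is. Our goal is the following.

\begin{theorem}\label{thm:sig}
For every $Y\subseteq X$, the number $N(Y)$ is bounded.
\end{theorem}

A \emph{box} of $Y$ is a set $Y\cap U$ or $Y\cap U\cap H$, where $U$ is a branch of $T_1$ and $H$ is a branch of $T_2$ containing no root. A box $Z$ meets each colour class in a cluster or not at all. Given a minimal colouring of $Y$, we may therefore replace its restriction to $Z$ by a minimal colouring of $Z$ whose signature is no larger. By Observation~\ref{obs:replace} and minimality, this does not change the signature on $Y$. We call this \emph{normalising} $Z$.

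\begin{lemma}\label{lem:box}
\textup{(a)} If $Y$ is the disjoint union of boxes $Z_1,\dots,Z_l$, then $N(Y)\le\prod_i N(Z_i)$.\\
\textup{(b)} If a nonempty class of a minimal colouring of $Y$ lies in a box $Z$, then its top is in $W(Z)$.
\end{lemma}
\begin{proof}
For (a), normalise all the $Z_i$. The signature on $Y$ is determined by the signatures on the $Z_i$. For (b), normalise $Z$. The class stays inside $Z$ and keeps its top.
\end{proof}

\subsection{Rerouting along a path}

We start with a lemma about posets. It concerns many families of chains, each of which covers everything except a private set of elements. One of the families can then be rerouted to cover everything.

\begin{lemma}\label{lem:chains}
For all $K$ and $c$ there is a computable $L$ with the following property. Let $\Pi$ be a finite poset that is a union of $c$ chains, with weights $w:\Pi\to\{0,\dots,K\}$, and let $D_1,\dots,D_L\subseteq\Pi$ be pairwise disjoint. Suppose that for each $t$ we are given at most $K$ nonempty chains $\Gamma_{t,i}$, with least elements $s_{t,i}$, such that every $e\notin D_t$ lies in at least $w(e)$ of them. Then, for some $t$, there are possibly empty chains $\Gamma'_i$, one for each $\Gamma_{t,i}$, such that
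\begin{itemize}
\item every $e\in\Pi$ lies in exactly $w(e)$ of them; and
\item every $e\in\Gamma'_i$ satisfies $e\ge s_{t,i}$, and $e>s_{t,i}$ if $s_{t,i}\in D_t$.
\end{itemize}
\end{lemma}
\begin{proof}
Say that $i$ \emph{reaches} $e$ at time $t$ if the second condition allows $e\in\Gamma'_i$. Suppose that the conclusion fails for $t$. Replace each $e$ by $w(e)$ incomparable copies. For each $i$, add a new minimal element below the copies that $i$ reaches. This poset cannot be covered by one chain per new element. By Dilworth's theorem, $\Pi$ thus has an antichain $Z_t$ whose weight exceeds the number of indices $i$ that reach an element of $Z_t$ at time $t$.

Suppose that this happens for all $t$. Partition $\Pi$ into $c$ chains, which we call \emph{lanes}. If $L$ is large enough, we can find $2c+3$ indices $t$ such that the $Z_t$ meet the same lanes and, in each of these lanes, the element of $Z_t$ has constant weight and is weakly monotone in $t$. Classify each such lane as increasing or decreasing accordingly. Let $t_1$ be the first and $t_3$ the last of these indices. As $|Z_{t_1}\cup Z_{t_3}|\le 2c$, one of the indices $t_2$ in between has $D_{t_2}$ disjoint from $Z_{t_1}\cup Z_{t_3}$.

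Let $Z$ consist of the elements of $Z_{t_1}$ in increasing lanes and the elements of $Z_{t_3}$ in decreasing lanes. In each lane, the element of $Z$ is at most those of $Z_{t_1}$, $Z_{t_2}$ and $Z_{t_3}$. The set $Z$ is an antichain. Indeed, if $y<z$ in $Z$ and $y\in Z_t$ with $t\in\{t_1,t_3\}$, then $y$ is also below the element of $Z_t$ in the lane of $z$, which is impossible.

Since $Z$ avoids $D_{t_2}$, at least $w(Z)=w(Z_{t_2})$ of the chains $\Gamma_{t_2,i}$ meet $Z$. For the same reason, each such $i$ reaches an element of $Z$ at time $t_2$. It then also reaches an element of $Z_{t_2}$, which contradicts the choice of $Z_{t_2}$.
\end{proof}

Now fix a partition of $Y$ into at most $K$ \emph{reference classes}, each of which agrees at some root. A \emph{grid} is given by a vertex $u$ of $T_1$ and a subtree $\Sigma$ of $T_2$ that contains all roots, contains no taxon and has at most $K+1$ leaves. The \emph{inner rows} are the branches hanging off the path from the root of $T_1$ to $u$, numbered from the root downwards. They are followed by the \emph{last row}, which is the branch rooted at $u$. The \emph{columns} are the components of $T_2-\Sigma$. We also view rows and columns as boxes of $Y$. A \emph{cell} is a nonempty intersection of a row and a column. A column is \emph{long} if some reference class meets it in more than one row.

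The \emph{position} of a nonempty set $S$ with top $(U,H)$ is the pair $(j,\hat H)$. Here $j$ is the first row that $S$ meets. If $S$ lies in one column, then $\hat H$ is that column, and otherwise $\hat H=H$. The position depends only on the top.

\begin{lemma}\label{lem:grid}
Suppose that
\begin{enumerate}
\item[(i)] each reference class meets each inner row in at most one column;
\item[(ii)] $N(C)$ is bounded for each long column $C$; and
\item[(iii)] the last row $R$ lies in one column, or $N(R)$ is bounded.
\end{enumerate}
Then the tops in $W(Y)$ have boundedly many positions. Consequently, $W(Y)$ is contained in the union of a set of bounded size and the sets $W(Z)$ for boundedly many rows and columns $Z$.
\end{lemma}
\begin{proof}
If a class meets two rows and two columns, then its position determines its top. Otherwise it lies in a row or column given by its position, and Lemma~\ref{lem:box}(b) applies. So it suffices to bound the number of positions.

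\emph{Step 1: decomposing a class.} Let $S\ne\emptyset$ agree at a root. Suppose that $S$ meets at least two rows and at least two columns, and let $(j,H)$ be its position. Then $H$ is rooted at a vertex of $\Sigma$. The two maximal proper clusters of $S$ are its intersection $B$ with row $j$ and $S\setminus B$. One child branch $H'$ of $H$ contains $S\setminus B$, and the other, the \emph{side branch}, contains $B$. We record the \emph{step} $(j,H,H')$ with \emph{content} $B$ and continue with $S\setminus B$. Eventually the remaining set lies in one row or in one column. We record it as the content of a \emph{tail} $(j,H,\emptyset)$, where $(j,H)$ is its position. The steps and the tail are the \emph{parts} of $S$. Each row and each column meets the content of at most one part.

Order such triples by
\[
(j_1,H_1,H_1')<(j_2,H_2,H_2')\quad\Longleftrightarrow\quad j_1<j_2\ \text{ and }\ H_1'\supseteq H_2 .
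\]
This is a partial order in which tails are maximal, and the parts of $S$ form a chain.

Conversely, take any chain of triples. Give each step $(j,H,H')$ a content that lies in row $j$ and in the side branch, and give a tail $(j,H,\emptyset)$ a content that lies in $H$ and in rows $j,j+1,\dots$. Assume that each content agrees in its own $H$. Then the union of the contents agrees in the branch $H$ of the first triple. This follows by induction from the end of the chain, since the content of a step and the union of the later contents lie in disjoint branches of both trees.

\emph{Step 2: plain cells.} Call a step \emph{regular} if its side branch is a column and $H'$ is not. Its content then lies in one cell. At any other step, either $H$ is rooted at a vertex of degree three in $\Sigma$, or $H'$ is a column and the step is the last one. So $S$ has boundedly many irregular steps.

If two sets have regular steps in the same two cells, then they have the same triples there, even if they agree at different roots. Indeed, in the earlier row $H'$ must contain the other column, and in the later row $H$ must avoid the other column.

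A reference class can meet a column in two rows only with its tail, which then lies in that column. So there are at most $K$ long columns. Every other column, and by (i) every inner row, has at most $K$ cells.

Call a cell \emph{plain} if it lies outside the last row and the long columns, and all reference classes that meet it do so with one and the same regular step. Call this triple a \emph{plain step}. The plain steps are covered by $K$ chains. Outside the last row and the long columns, only boundedly many cells are not plain. Indeed, each irregular step or tail of a reference class accounts for at most one, and by the remark on pairs of cells, each pair of reference classes accounts for at most one more.

Now consider any colouring $\varphi$ of $Y$. Call a part of a colour class \emph{special} if it is not a plain step. There are boundedly many special parts. To see this, note that a regular special step lies in a long column, lies in one of the boundedly many other non-plain cells, or differs from the step of a reference class in a plain cell. The last case occurs at most once for each colour and reference class.

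Let $D(\varphi)$ consist of the plain cells met by special parts, together with the cell of the first plain step of each colour. Each content lies in one row or column, and a row or column with a plain cell has at most $K$ cells. Hence $|D(\varphi)|$ is bounded.

\emph{Step 3: a sunflower.} Suppose that there are very many minimal colourings $\varphi_t$ with pairwise different lists of positions. In each of them, normalise the long columns. After that, normalise the last row $R$, unless it lies in one column. This second operation changes nothing in the inner rows. By (ii) and (iii), the following therefore belong to sets of bounded size that do not depend on $t$, for every colour class $S$:
\begin{equation}\label{eq:frame}
\text{the first row of $S\cap C$ for each long column $C$,\quad and the position of $S\cap R$.}
\end{equation}
By passing to a subfamily we may assume that the sets $D(\varphi_t)$ form a sunflower. Call the cells of $D(\varphi_t)$ outside the kernel \emph{private} for $t$.

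We \emph{reduce} the chain of each colour of $\varphi_t$ as follows. Delete the taxa of private cells from the contents of the special parts, and discard the special parts that become empty. If the last remaining part is special, replace its triple by the tail given by the position of its content. The result is again a chain.

\emph{Step 4: the reduced special triples come from a set of bounded size that does not depend on $t$.} Let $B$ be the reduced content of a special part of a class $S$. Consider a taxon of $B$ in the first row of $B$. It lies in the last row, in a long column $C$, in one of the boundedly many other non-plain cells, or in a kernel cell. In the second case $S\cap C\subseteq B$, so \eqref{eq:frame} applies. Hence there are boundedly many possibilities for the first row of $B$.

The same holds for the position of $B$:
\begin{itemize}
\item If $B\subseteq R$, then $B=S\cap R$ and \eqref{eq:frame} applies.
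\item If $B$ lies in an inner row, then its position is determined by its root and by which of the at most $K$ cells of this row it meets.
\item Otherwise $B$ lies in one column, which is one of the at most $K$ columns meeting its first row.
\end{itemize}
This proves the claim for the last part of a reduced chain. For an earlier special step $(j,H,H')$ it remains to locate the root of $H$, since each vertex allows only six pairs $(H,H')$. If the step is regular, this vertex is adjacent to the column of $B$. If $H'$ is a column, the vertex is adjacent to the column of the reduced tail. Otherwise it has degree three in $\Sigma$. Each case gives boundedly many possibilities.

\emph{Step 5: rerouting.} Let $\mathcal B$ consist of the possible triples from Step~4 and the plain steps of the kernel cells. Discard the boundedly many $\varphi_t$ in which every position consists of the first two entries of a triple in $\mathcal B$. By passing to a further subfamily, assume that each colour has the same reduced special triples for all $t$. Assume also that the plain step of each kernel cell is used by the same number of colours for all $t$.

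Let $\Pi$ consist of the plain steps and one element for each reduced special part, where distinct parts with equal triples are incomparable. This poset is a union of boundedly many chains. Give each special part weight $1$. Give the step of a kernel cell the number of colours that use it. Give the step of any other plain cell the least number of sets agreeing in its column into which the cell can be partitioned. Let $D_t$ be the set of steps of the cells that are private for $t$. The nonempty reduced chains then satisfy the assumptions of Lemma~\ref{lem:chains}.

If enough colourings remain, the lemma gives an index $t$ and new chains. Fill the special parts and kernel steps with their reduced contents from $\varphi_t$, and fill the other plain steps with optimal partitions of their cells. Every taxon of $Y$ is used exactly once. By Step~1 we obtain a colouring $\psi$ of $Y$.

No top of $\psi$ exceeds or is incomparable with the corresponding top of $\varphi_t$. Indeed, if a reduced chain is empty or starts with a tail, then the new class is a subset of the old one. Otherwise the old class meets two rows and two columns. If its position is $(j,H)$, then its top consists of $H$ and the branch of $T_1$ formed by the rows from $j$ onwards, and the new class lies in both. By minimality, $\psi$ and $\varphi_t$ have the same signature.

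Consider a nonempty colour. Let $(j_0,H_0)$ be its position in $\varphi_t$, let $(j_1,H_1,H_1')$ be the first triple of its reduced chain, and let $(j_2,H_2)$ be its position in $\psi$. Then $j_0\le j_1\le j_2$ and $H_0\supseteq H_1\supseteq H_2$, and $j_1<j_2$ if the triple is in $D_t$. As the signatures are equal, equality holds throughout. So the triple is not in $D_t$. It is special or the first plain step of its colour, and hence it is in $\mathcal B$. This holds for all nonempty colours, so $\varphi_t$ was discarded, a contradiction.
\end{proof}

\subsection{Bounding the number of minimal signatures}

\begin{lemma}\label{lem:oneroot}
Theorem~\ref{thm:sig} holds if $T_2$ has only one root.
\end{lemma}
\begin{proof}
View $T_2$ as a rooted tree. If $Y$ has no colouring, then $N(Y)=0$. Otherwise $Y$ has a partition into $c\le K$ nonempty reference classes. We use induction on $c$, the case $c=0$ being trivial. Call a subset of $Y$ \emph{full} if it meets all $c$ classes. Call it \emph{small} if it is a single taxon or a disjoint union of at most two non-full boxes. By induction and Lemma~\ref{lem:box}(a), $N$ is bounded on small sets. A \emph{module} of $Y$ is a full set that is the intersection of $Y$ with a branch of $T_1$, and also the intersection of $Y$ with a branch of $T_2$.

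Write $Y(u,v)$ for the set of taxa of $Y$ below $u$ in $T_1$ and below $v$ in $T_2$. A dot in place of a vertex means no restriction. If $Y(u,v)$ is full, then the \emph{grid of $(u,v)$} is given by $u$ and the path $\Sigma$ from the root to the parent of $v$.

In this grid, each reference class has a taxon $z\in Y(u,v)$. A cluster of the class that avoids $z$ has, in both trees, a lowest common ancestor that is not above $z$. Such a cluster therefore lies in one cell. So condition (i) of Lemma~\ref{lem:grid} holds, and only the column of $v$ can be long. It also follows that a full cell outside the last row and the column of $v$ is a whole row and a whole column, and hence a module.

\emph{Step 1: choosing a grid.} Call $v$ \emph{lowest} if $Y(\cdot,v)$ is full and this is not so for any child of $v$. Among the pairs $(u,v)$ with $v$ lowest and $Y(u,v)$ full, choose one with $u$ as deep as possible. We claim that
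\begin{equation}\label{eq:anc}
\text{if $u'$ is a child of $u$ and $Y(u',v')$ is full, then $v'$ is a proper ancestor of $v$.}
\end{equation}
By the choice of $(u,v)$, the vertex $v'$ is neither $v$ nor below $v$. Suppose that it is incomparable with $v$, and let $A$ be a reference class. The cluster $A\cap Y(\cdot,v')$ has a taxon below $u'$. If it also had a taxon not below $u'$, then it would contain all of $A\cap Y(u,\cdot)$. That set includes a taxon below $v$, so this is impossible. Hence $Y(\cdot,v')\subseteq Y(u',\cdot)$. But then $u'$ and a lowest vertex in the branch of $v'$ contradict the choice of $u$. This proves~\eqref{eq:anc}.

In the grid of $(u,v)$, the column of $v$ and its cells are small, as can be seen by splitting at $v$. The other cells of the last row are small, by splitting at $u$ and using~\eqref{eq:anc}. Thus every column and every inner row is a module or a union of at most $c$ small boxes. If $N(Y(u,\cdot))$ is bounded, then Lemmas~\ref{lem:box}(a) and~\ref{lem:grid} give the following.
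\begin{quote}
$(*)$ $W(Y)$ is contained in the union of a set of bounded size and the sets $W(M)$ for boundedly many disjoint modules $M\subsetneq Y$. Each of these is a column other than that of $v$.
\end{quote}

\emph{Step 2: $N(Y(u,\cdot))$ is bounded.} This is clear if $u$ is a leaf. Otherwise, by Lemma~\ref{lem:box}(a), it suffices to bound $N(Y_1)$ for $Y_1=Y(u',\cdot)$, where $u'$ is a child of $u$. We may assume that $Y_1$ is full. Apply Step~1 to $Y_1$, obtaining a pair $(u_1,v_1)$. By~\eqref{eq:anc}, all vertices $v'$ with $Y_1(\cdot,v')$ full are proper ancestors of $v$. So no column other than that of $v_1$ is full, and no modules occur in $(*)$ for $Y_1$. Thus $N(Y_1)$ is bounded if $N(Y_2)$ is bounded for each full set $Y_2=Y_1(u_1',\cdot)$, where $u_1'$ is a child of $u_1$, and so on.

We show that this recursion has depth at most $c$. Consider a sequence $Y=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_l$ of full sets arising in this way, with pairs $(u_i,v_i)$. Each $v_{i+1}$ is an ancestor of $v_i$. For $i<l$, the choice of $u_i$ gives a reference class $A_i$ that misses $Y_{i+1}(\cdot,v_i)$. This class has a taxon $z\in Y_i(u_i,v_i)$. Its cluster $A_i\cap Y_{i+1}$ avoids $z$ and meets the cluster $A_i\cap Y(\cdot,v_{i+1})$, which contains $z$. Hence $A_i\cap Y_{i+1}$ lies entirely below $v_{i+1}$. It follows that $A_i$ meets $Y_{i'+1}(\cdot,v_{i'})$ whenever $i<i'<l$. So the classes $A_i$ are distinct and $l\le c$. We conclude that $(*)$ holds for $Y$, and likewise for every module of $Y$.

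\emph{Step 3: nested modules.} Say that a top $(U,H)$ \emph{lies in} a module $M$ if $U\cap Y\subseteq M$. Build a tree of modules with root $Y$. The children of $M$ are those modules given by $(*)$ for $M$ in which some top of $W(Y)$ lies. Charge each top of $W(Y)$ to the deepest node in which it lies. By $(*)$ and Lemma~\ref{lem:box}(b), each node has boundedly many children and is charged boundedly many tops.

Let $M_0\supset\dots\supset M_l$ be a path from the root to a leaf. If $i<l$ and $M_i$ is charged or has two or more children, then some top of $W(Y)$ lies in $M_i$ but not in $M_{i+1}$. Consider the grid for $Y$ given by the two lowest common ancestors of $M_l$. Each $M_i$ is the union of all rows from some row onwards, so these tops have different first rows for different $i$. The last row is the single cell $M_l$ and no column is long. By Lemma~\ref{lem:grid} there are boundedly many such $i$. Hence the tree has boundedly many leaves and boundedly many charged nodes, and $|W(Y)|$ is bounded.
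\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sig}]
We may assume that $Y$ has a colouring, and we take its classes as reference classes. Let $\Sigma$ be the subtree of $T_2$ spanned by the roots. For subsets of a single column, agreement and tops do not depend on the root. So $N$ is bounded on such subsets by Lemma~\ref{lem:oneroot}.

Let $Y_u$ be the set of taxa of $Y$ below a vertex $u$ of $T_1$. Call $u$ \emph{mixed} if some reference class meets $Y_u$ in two columns. If $u$ is not mixed, then $Y_u$ meets at most $K$ columns, and $N(Y_u)$ is bounded by Lemma~\ref{lem:box}(a).

Suppose that a reference class $A$ makes several pairwise incomparable vertices $u$ mixed. The tops of the clusters $A\cap Y_u$ have disjoint branches in $T_2$. Each of these branches is rooted in $\Sigma$ and so contains a root. Hence there are at most $K$ such vertices. The mixed vertices are closed under taking ancestors, so they form a subtree of $T_1$ with at most $K^2$ leaves.

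We process this subtree from the bottom up. At a leaf or branching vertex $u$ of it, we bound $N(Y_u)$ by applying Lemma~\ref{lem:box}(a) to the two children of $u$ in $T_1$. For any other mixed vertex $u_0$, let $u$ be the first leaf or branching vertex below it. Apply Lemma~\ref{lem:grid} to $Y_{u_0}$ and the grid given by $u$ and $\Sigma$. The nonempty inner rows are rooted at vertices that are not mixed, so (i) holds. All rows and columns have bounded $N$, and therefore $N(Y_{u_0})$ is bounded. These steps are nested to depth $O(K^2)$, and the last one bounds $N(Y)$.
\end{proof}

\subsection{The algorithm}\label{sec:alg}

\begin{lemma}\label{lem:dp}
All minimal signatures of $X$, with one colouring for each, can be computed in time $f_0(K)n$ for a computable function $f_0$.
\end{lemma}
\begin{proof}
We compute the minimal signatures of the set $X_u$ of taxa below each vertex $u$ of $T_1$, from the leaves upwards. Let $u'$ and $u''$ be the children of $u$. Colourings of $X_{u'}$ and $X_{u''}$ combine into a colouring of $X_u$ exactly if, for each colour, the two tops have disjoint branches in $T_2$. The combined tops are given by lowest common ancestors. By normalising, every minimal signature of $X_u$ arises from minimal signatures of $X_{u'}$ and $X_{u''}$. So we try all pairs and keep the minimal results, with back pointers. Lowest common ancestors take constant time after linear preprocessing for each root~\cite{HT}. By Theorem~\ref{thm:sig} the time per vertex is bounded.
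\end{proof}

For rooted trees, Theorem~\ref{thm:fpt} follows by taking one root and $K=k$.

For unrooted trees, root $T_1$ on an arbitrary edge. A set $S$ is then an agreement set of the unrooted trees exactly if it agrees at a root attached to a suitable edge of $T_2$. Suppose that $k\ge1$ and that we know a partition of $X$ into possibly empty agreement sets $A_1,\dots,A_{k+1}$. Attach roots $r_1,\dots,r_{k+1}$ such that $A_a$ agrees at $r_a$, and assign $k(2k+4)$ colours to each root.

\begin{lemma}\label{lem:pieces}
Suppose that $Y\subseteq X$ can be partitioned into $k$ agreement sets. Then there are a colouring $\varphi$ of $Y$ and a partition of the colours into $k$ groups with the following property. In any colouring of a subset of $X$ whose signature is at most that of $\varphi$, the union of the classes in each group is an agreement set.
\end{lemma}
\begin{proof}
Let $S$ be one of the $k$ sets, and temporarily attach a root $r$ at which $S$ agrees. Let $P$ be the path from $r$ to the nearest vertex $w$ of the subtree spanned by $r_1,\dots,r_{k+1}$. Call the nonempty intersections of $S$ with the components of $T_2-P$ its \emph{pieces}. Each component is a branch that avoids $r$ and at least one $r_a$. So each piece is a cluster of $S$ and agrees at some $r_a$, with the same top as at $r$.

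At most two pieces hang off $w$. Choose one taxon from each of the other pieces. These taxa hang off $P$ in one order as seen from $r$, and in the reverse order as seen from any $r_a$. Any three of them agree at $r$, and hence at no $r_a$. Each $A_a$ thus contains at most two of them, and $S$ has at most $2k+4$ pieces.

Give each piece its own colour with a suitable root. Group the colours according to $S$, placing unused colours arbitrarily. The stated property follows by applying Observation~\ref{obs:replace}, with root $r$, to one piece of $S$ after another.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
It remains to treat unrooted trees. We add the taxa one at a time and maintain a solution with at most $k$ blocks for the restricted trees. Adding the new taxon as a singleton gives sets $A_1,\dots,A_{k+1}$ as above. We apply Lemma~\ref{lem:dp}. For each colouring found and each partition of the colours into $k$ groups, we test in linear time whether the groups give agreement sets. By Lemma~\ref{lem:pieces}, some test succeeds if the current taxa have a solution with at most $k$ blocks. If they have none, then neither has $X$. Each of the $n$ rounds takes time $f(k)n$.
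\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
By restricting the trees, we may assume that $X$ needs more than $k$ blocks, while $k$ blocks suffice for $X\setminus\{x\}$ for every $x$. In particular, $k+1$ blocks suffice for $X$. Take the roots and colours used above for the rooted or unrooted case, and add one extra colour.

For $x\in X$, colour $X\setminus\{x\}$ with the original colours, using Lemma~\ref{lem:pieces} in the unrooted case, and give $x$ the extra colour. Take a minimal colouring of $X$ whose signature is no larger. Its original colours can be grouped into $k$ agreement sets, so its extra class is nonempty and thus equals $\{x\}$. Different taxa therefore give different minimal signatures. Hence $|X|\le N(X)$, which is bounded by Theorem~\ref{thm:sig}.
\end{proof}

\section{Hardness of approximating MRAF}\label{sec:hard}

We now turn to Theorem~\ref{thm:hard}. The notation of this section is independent of the previous one, and trees are rooted unless stated otherwise. A \emph{vertex cover} of a hypergraph is a set of vertices that meets every edge. The main step is the following reduction.

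\begin{theorem}\label{thm:red}
Let $(V,E)$ be a hypergraph with nonempty edges of size at most $r$, whose smallest vertex cover has size $\tau\ge80$. In randomized time $(r|V|)^{O(r^3)}$ one can construct rooted trees $T_1,T_2$ and a number $\rho>0$ such that, with probability at least $9/10$,
\[
\rho\tau\ \le\ \mraf(T_1,T_2)\ \le\ 1280\,\rho\tau .
\]
\end{theorem}

\subsection{Two trees on a grid}

Let $q$ be the least power of two with $q\ge r|V|$, and put
\[
D=4r,\qquad m=4D-1,\qquad \lambda=9q^2,\qquad B=\lambda^{2D},\qquad R=B^2 .
\]
These values satisfy
\begin{equation}\label{eq:R}
B\ge 2m,\qquad R\ge 2^m,\qquad R\ge 2m^2\lambda^{D+2},\qquad R\ge q^3D\lambda^{D+2}.
\end{equation}
Let $\Omega=[b_1]\times\dots\times[b_m]$, where $[b]=\{1,\dots,b\}$ and
\[
b_j=\begin{cases}R^{\,16D-4j-1}&\text{if } j<2D,\\ R^{\,8D-j}&\text{if } j\ge 2D.\end{cases}
\]
Then $b_j\ge Rb_{j+1}$, $b_m\ge R$ and $|\Omega|\le\lambda^{256D^3}$. We call the coordinates $a_1,\dots,a_m$ of a point its \emph{digits}.

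The reason for these side lengths is the behaviour of the products $s_g=b_gb_{g+1}\cdots b_{\min(2g-1,m)}$. For $g<2D$ we have $s_{g+1}/s_g=b_{2g}b_{2g+1}/b_g$. This equals $R^{16D-12g-5}\ge R$ if $g<D$, and it equals $1$ if $D\le g<2D$. For $2D\le g<m$ we have $s_{g+1}=s_g/b_g$. So, with $G=\{D,\dots,2D\}$, there is a number $s$ such that
\[
s_g=s\ \text{ for } g\in G,\qquad s_g\le s/R\ \text{ for } g\notin G .
\]
Put $\kappa=|\Omega|/s$. A \emph{line} in direction $g\in G$ is a set obtained by fixing all digits except $a_g$.

The \emph{caterpillar} on $[b]$ is the rooted tree $(1,(2,(\dots,(b-1,b))))$. To obtain $T_1$, take the caterpillar on $[b_1]$, replace each leaf by a caterpillar on $[b_2]$, and continue up to $[b_m]$. The tree $T_2$ is built in the same way from the digits in the order $m,m-1,\dots,1$. Both trees have leaf set $\Omega$. The instance of MRAF will be their restriction to a subset $X$.

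The next lemma adapts the standard count of the leaves of a tree of low rank~\cite{EH}.

\begin{lemma}\label{lem:count}
Let $S$ be an agreement set in which any two points differ in one of the digits $1,\dots,p$, and also in one of the digits $h,\dots,m$. Then $|S|\le 2\,b_hb_{h+1}\cdots b_{\min(h+p-1,m)}$.
\end{lemma}
\begin{proof}
A leaf has \emph{rank} $0$. A tree whose two maximal proper subtrees have ranks $i$ and $j$ has rank $\max(i,j)$ if $i\ne j$, and rank $i+1$ otherwise. A caterpillar whose leaves are replaced by trees of rank at most $i$ has rank at most $i+1$. So $T_1|S$ has rank at most $p$, and hence so has $T_2|S$.

Let $F(i,j)$ be the largest size of a set whose restriction of $T_2$ has rank at most $i$, whose points coincide in all digits after $j$, and whose points are distinguished by the digits $h,\dots,j$. Split such a set according to digit $j$. The parts form disjoint subtrees, so at most one of them has rank $i$. Thus $F(i,j)\le F(i,j-1)+b_jF(i-1,j-1)$, with $F(0,j)=F(i,h-1)=1$. It follows that
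\[
|S|\le F(p,m)\le\sum_{J\subseteq\{h,\dots,m\},\ |J|\le p}\ \prod_{j\in J}b_j .
\]
The largest term is the product in the statement. Each of the fewer than $2^m\le R$ other terms is smaller by a factor of at least $R$.
\end{proof}

Call a line \emph{heavy} for $S$ if it contains at least two points of $S$.

\begin{lemma}\label{lem:lines}
An agreement set $S$ has at most $2s/b_g$ heavy lines in each direction $g\in G$. At most $2m^2s/R$ points of $S$ lie on no heavy line.
\end{lemma}
\begin{proof}
Take two heavy lines in direction $g$, containing points $x,x'$ and $y,y'$ of $S$, respectively. Suppose that the lines coincide in all digits before $g$. Then they differ in a digit after $g$, so $T_2$ restricts to $((x,x'),(y,y'))$. In $T_1$, however, the lowest common ancestors of the two pairs lie on the spine of the same caterpillar, so one of them is above all four points. This is a contradiction. Hence the lines differ in a digit before $g$ and, by symmetry, in a digit after $g$. Choose one point of $S$ on each heavy line in direction $g$. Lemma~\ref{lem:count} with $p=g-1$ and $h=g+1$ gives the first claim.

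For the second claim assume $|S|\ge2$. For $x\in S$, choose $y\in S$ below the sibling of $x$ in $T_1|S=T_2|S$. Say that $x$ has \emph{type} $(p,h)$ if $p$ is the first and $h$ the last digit in which $x$ and $y$ differ. The lowest common ancestor of $x$ and any other point of $S$ is at or above that of $x$ and $y$. So every other point of $S$ differs from $x$ in one of the digits $1,\dots,p$ and in one of the digits $h,\dots,m$. Hence Lemma~\ref{lem:count} applies to the points of type $(p,h)$.

If $p=h\in G$, then these points lie on heavy lines. If $h\notin G$, there are at most $2s_h\le2s/R$ of them. If $h\in G$ and $p<h$, there are at most $2s_h/b_{2h-1}\le 2s/R$. There are at most $m^2$ types.
\end{proof}

\subsection{The reduction}

Let $Q\supseteq V$ be a set of $q$ \emph{labels}. Give each line $L$ an independent, uniformly random label $\ell(L)\in Q$. A direction $g$ with $D<g\le2D$ is \emph{open} at a point if $a_{2g-1}\le b_{2g-1}/2$. Direction $D$ is never open. Since $2g-1>2D$, the set of open directions is constant along every line. A line is \emph{open} if its own direction is open at its points.

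Let $X$ be the set of points $a\in\Omega$ for which the labels of the open lines through $a$ include all vertices of some edge in $E$. The reduction outputs $T_1|X$, $T_2|X$ and $\rho=\kappa/(80q)$. This takes time $(r|V|)^{O(r^3)}$. Theorem~\ref{thm:red} follows from the next two lemmas.

\begin{lemma}\label{lem:complete}
With probability at least $19/20$, the set $X$ is covered by $16\tau\kappa/q$ agreement sets.
\end{lemma}
\begin{proof}
Fix a smallest vertex cover, and call a line \emph{needed} if it is open and its label is in the cover. Every point of $X$ lies on a needed line.

For $D<g\le 2D$, divide $[b_{g-1}]$ into intervals of length $B$. A \emph{bundle} is a set of $B$ open lines in direction $g$ that differ only in digit $g-1$, which runs through one interval. By the Chernoff bound, a given label occurs more than $2B/q$ times in a given bundle with probability at most $e^{-B/(3q)}$. There are at most $D|\Omega|$ bundles. Since $B/(3q)\ge\lambda^{2D-1}$, we have
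\begin{equation}\label{eq:union}
qD|\Omega|\,e^{-B/(3q)}<1/20 .
\end{equation}
So with probability at least $19/20$, every bundle has at most $2\tau B/q$ needed lines. Assume that this is the case.

A \emph{template} consists of numbers $c_j\in[b_j]$ for $j>2D$ and integers $o_j\in(-b_j/B,\,b_j]$ for $j<2D$. For $D<g\le 2D$, the template \emph{contains} a line in direction $g$ if the fixed digits of the line satisfy
\begin{align*}
&a_j=c_j\quad(j\ge 2g), && a_{2g-1}<c_{2g-1},\\
&a_1=o_1+\textstyle\sum_{j\ge2g}b_j+a_{2g-1}, && a_j=o_j+B\,a_{2g-j}\quad(2\le j<g).
\end{align*}
It \emph{visits} a bundle if it contains a line of the bundle. It never contains two lines of the same bundle.

We claim that if we choose at most one line, arbitrarily, from each bundle visited by a template, then the union of the chosen lines is an agreement set. Group these lines by $(g,a_{2g-1})$. Order the groups by decreasing $g$ and then by increasing $a_{2g-1}$. In $T_2$, the groups hang in this order off the path that follows the digits $c_m,c_{m-1},\dots$. Each group has a single value of $a_1$, and these values increase strictly. So the groups hang in the same order off the first caterpillar of $T_1$, and it suffices to consider one group.

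Within a group, $T_2$ next branches on digit $2g-2$ and $T_1$ on digit $2$. The latter is a strictly increasing function of the former, so the subgroups again appear in the same order in both trees. This continues for the pairs of digits $(j,2g-j)$ up to $j=g-1$. In the last pair, digit $g-1$ may have been changed within its interval. Different values of $a_{g+1}$ give different intervals, so the order is unaffected. What remains is a single line, on which both trees are the caterpillar on $[b_g]$. This proves the claim.

Now choose a template uniformly at random and fix an open line in direction $g$. The equations for $a_1,\dots,a_{g-1}$ determine $o_1,\dots,o_{g-1}$. These values are in range, because $Bb_{j+1}\le b_j/B$ and $mb_2\le b_1/B$. As the line is open, $a_{2g-1}<c_{2g-1}$ has probability at least $1/2$. Since $(1+1/B)^m\le2$, the template contains the line with probability at least
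\[
\frac14\prod_{j<g}b_j^{-1}\prod_{j\ge2g}b_j^{-1}=\frac{s}{4|\Omega|}=\frac1{4\kappa}.
\]
Hence it visits a given bundle with probability at least $B/(4\kappa)$.

Take $16\tau\kappa/q$ independent templates. The expected number of visits to a bundle is at least $4\tau B/q$. The probability of fewer than $2\tau B/q$ visits is at most $e^{-\tau B/(2q)}$. By~\eqref{eq:union}, some choice of templates visits every bundle at least $2\tau B/q$ times. In each bundle, assign the needed lines to distinct visiting templates. By the claim, the lines assigned to one template form an agreement set, and these sets cover $X$.
\end{proof}

\begin{lemma}\label{lem:sound}
With probability at least $19/20$, every partition of $X$ into agreement sets has at least $\tau\kappa/(80q)$ blocks.
\end{lemma}
\begin{proof}
A \emph{strategy} assigns to every line $L$ a set $A(L)\subseteq Q$ of \emph{free} labels. A point is \emph{exposed} if we can pick a free label on each of its $D+1$ lines such that the labels picked on its open lines include all vertices of some edge. We will turn a partition with few blocks into a strategy with few exposed points and few non-free labels. A vertex cover can then be read off at a single point.

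\emph{A property of the random labels.} Let $A$ be a strategy, $L$ a line in direction $g$ and $t\in[b_g]$. Call $v\in Q$ \emph{dangerous} for $L$ at $t$ if the point of $L$ with $a_g=t$ is exposed once $A(L)$ is replaced by $\{v\}$. Given at most $\lambda^{D+2}$ values $t_1,t_2,\ldots\in[b_g]$, let $A'(L)$ be the set of labels that are dangerous for $L$ at none of them. We call the resulting function $A'$ on the lines in direction $g$ an \emph{update}.

The family of all updates, over all strategies and values, does not depend on $\ell$. Let $\Lambda=|\Omega|/b_g$ be the number of lines in direction $g$. By repeating values, we may assume that there are exactly $\lambda^{D+2}$ of them. An update is then determined by listing, for each $i$, the free labels of the lines inside the hyperplane $a_g=t_i$. Each hyperplane contains at most $D\Lambda/R$ lines. By~\eqref{eq:R}, the number of updates is at most $2^{q\lambda^{D+2}D\Lambda/R}\le2^{\Lambda/q^2}$.

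For a fixed update, Hoeffding's inequality shows that
\begin{equation}\label{eq:pseudo}
\mathbb E_L\,|Q\setminus A'(L)|\ \le\ q\cdot\Pr\nolimits_L[\ell(L)\notin A'(L)]+1
\end{equation}
fails with probability at most $e^{-2\Lambda/q^2}$ over the choice of $\ell$. Here $L$ is a uniformly random line in direction $g$. As $\Lambda\ge R$, a union bound shows that~\eqref{eq:pseudo} holds for all updates in all directions with probability at least $1-(D+1)e^{-R/q^2}\ge19/20$. Assume that it does.

\emph{The initial strategy.} Consider a partition of $X$ into $k$ agreement sets. As $\tau\le q$, we may assume that $k\le\kappa$. Call a line \emph{chosen} if it is heavy for some block. By Lemma~\ref{lem:lines}, the fraction of chosen lines in each direction is at most $\delta=2k/\kappa$. Put $A(L)=\emptyset$ if $L$ is chosen and $A(L)=\{\ell(L)\}$ otherwise. The exposed points are exactly the points of $X$ on no chosen line. By Lemma~\ref{lem:lines} and~\eqref{eq:R}, they form a fraction of at most $2m^2/R\le\lambda^{-D-2}$ of $\Omega$.

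\emph{Updating one direction at a time.} We treat each direction $g\in G$ once. Suppose that $i\le D$ directions have been treated and that the fraction of exposed points is at most $\phi=\lambda^{i-D-2}$. Let $g$ be the next direction. Choose $M=1/(3q\phi)$ values in $[b_g]$ independently and uniformly, and replace the sets $A(L)$ in direction $g$ by the resulting update. Note that $M$ is an integer and $M\le\lambda^{D+2}$.

A point of $L$ is exposed afterwards only if some label of $A'(L)$ is dangerous there. If a label is dangerous for $L$ at a fraction $p$ of all values, then it lies in $A'(L)$ with probability $(1-p)^M$. Since $p(1-p)^M\le1/M$, the expected new fraction of exposed points is at most $q/M$.

If $L$ is not chosen and $\ell(L)\notin A'(L)$, then one of the $M$ sampled points of $L$ was exposed before the update. So the expected fraction of such lines is at most $M\phi$.

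By Markov's inequality, there is a sample for which both fractions are at most three times these bounds. For this sample the new fraction of exposed points is at most $3q/M=\lambda\phi$. Moreover, $\Pr_L[\ell(L)\notin A'(L)]\le\delta+1/q$. By~\eqref{eq:pseudo}, a line in direction $g$ now has on average at most $\mu=q\delta+2$ non-free labels. Later updates do not change these lines.

\emph{Reading off a vertex cover.} After all $D+1$ updates, choose a uniformly random point. It is exposed with probability at most $1/\lambda\le1/9$. It has fewer than $D/2=2r$ open lines with probability at most $1/2$. The total number of non-free labels on its lines has expectation at most $(D+1)\mu\le5r\mu$, and so exceeds $20r\mu$ with probability at most $1/4$. Hence some point $a$ is not exposed, has at least $2r$ open lines, and has at most $20r\mu$ non-free labels in total.

Suppose that $\tau>20\mu$. Then $20r\mu<r|V|\le q$, so every line through $a$ has a free label. Let $C$ be the set of vertices that are free on fewer than $r$ of the open lines through $a$. Each of them is non-free on more than $r$ lines, so $|C|\le20\mu<\tau$. Some edge therefore avoids $C$. Its at most $r$ vertices can be assigned greedily to distinct open lines on which they are free. Then $a$ is exposed, a contradiction.

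Thus $\tau\le20\mu=40qk/\kappa+40$. Since $\tau\ge80$, we obtain $k\ge\tau\kappa/(80q)$.
\end{proof}

\subsection{Completing the proof}

We first transfer the result to unrooted trees.

\begin{lemma}\label{lem:unroot}
Given two rooted trees on $n\ge2$ taxa, one can construct in polynomial time two unrooted trees on $n(n+1)$ taxa with the same optimum.
\end{lemma}
\begin{proof}
Take an unrooted tree with $n+1$ leaves, and $n+1$ disjoint copies of $X$. For $i=1,2$, replace the $j$th leaf by a copy of $T_i$ on the $j$th copy of $X$. The union of all copies of a rooted agreement set is an unrooted agreement set, so the optimum does not increase. In particular, an optimal unrooted solution has at most $n$ blocks. Some copy of $X$ then contains no block entirely. Each block that meets this copy has a taxon outside it, which plays the role of the root. So the blocks restrict to rooted agreement sets on this copy.
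\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We use the standard hard instances of hypergraph vertex cover, following Lund and Yannakakis~\cite{LY}. We recall the argument in order to keep track of the edge size.

The PCP theorem~\cite{ALMSS} and parallel repetition~\cite{Raz}, in the regular form of~\cite{Feige}, give a constant $\beta>0$ with the following property. From a 3-SAT formula of size $N$ and an integer $t\ge1$ one can construct, in time $N^{O(t)}$, a biregular bipartite graph with a map $\pi_{xy}:[7^t]\to[2^t]$ for each edge $xy$. An assignment $\sigma$, with values in $[7^t]$ on the left and $[2^t]$ on the right, satisfies $xy$ if $\pi_{xy}(\sigma(x))=\sigma(y)$. If the formula is satisfiable, then some assignment satisfies all edges. Otherwise, none satisfies more than a fraction $2^{-\beta t}$ of them. By replacing the vertices on each side by equally many twins, we may assume that both sides have the same size $\nu\ge 80$.

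Create a hypergraph vertex $(x,\alpha)$ for each graph vertex $x$ and each of its possible values $\alpha$. For each edge $xy$ and each $J\subseteq[2^t]$, create the hyperedge
\[
\{(x,\alpha):\pi_{xy}(\alpha)\in J\}\ \cup\ \{(y,\alpha):\alpha\notin J\}.
\]
It is nonempty and has size at most $r=9^t$. An assignment satisfying all edges gives a vertex cover of size $2\nu$.

Conversely, a vertex cover of size $\tau=l\nu$ gives each graph vertex a list of values. Taking $J$ to be the list of $y$ shows that every edge $xy$ can be satisfied from the lists. In particular all lists are nonempty, so $\tau\ge80$. On each side, at most a quarter of the lists are longer than $4l$. Choosing values at random from the lists thus satisfies, in expectation, a fraction of at least $1/(32l^2)$ of the edges. So $\tau\ge2^{\beta t/2}\nu/6$ if the formula is unsatisfiable.

Apply Theorem~\ref{thm:red}, and for unrooted trees also Lemma~\ref{lem:unroot}. With probability at least $9/10$, the optimum is at most $2560\rho\nu$ if the formula is satisfiable, and at least $2^{\beta t/2}\rho\nu/6$ if it is not. For constant $t$ the reduction takes polynomial time, and the gap exceeds any given constant if $t$ is large enough. A constant-factor approximation would thus give $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$.

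For $t=\lceil\log_2\log_2N\rceil$ we have $r=(\log N)^{O(1)}$. The running time and the number $n$ of taxa are then at most $2^{(\log N)^{c}}$ for a constant $c$, while the gap is $\Omega((\log N)^{\beta/2})$. This proves the second statement for any $\gamma<\beta/(2c)$.
\end{proof}

\section{Conclusions and open problems}

Allowing the blocks of an agreement forest to overlap preserves fixed-parameter tractability but, unless $\mathrm{NP}=\mathrm{RP}$, destroys constant-factor approximability. The second fact also separates MRAF from the partition of a permutation into monotone subsequences.

Several questions remain. Our bound on the number of minimal signatures is very large, since it comes from nested sunflower and pigeonhole arguments. The dynamic programme does not use this bound and stores only the signatures that occur, so a better analysis would directly improve the running time. It is also open whether MRAF has a polynomial kernel, and whether Theorem~\ref{thm:fpt} extends to nonbinary trees.

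On the approximation side, we have not determined the exponent: under the assumption of Theorem~\ref{thm:hard}, the best ratio lies between $(\log n)^\gamma$ and $O(\log n)$. Finally, explicit labels satisfying~\eqref{eq:pseudo} and the balance condition on bundles would make the reduction deterministic.

\end{document}
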